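# The optimal modulus of continuity for zero order approximations of the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felmer and Topp proved that the solutions of Dirichlet problems with the kernels $(\epsilon^{N+2\sigma}+|z|^{N+2\sigma})^{-1}$ have a modulus of continuity independent of $\epsilon$. We determine the optimal modulus up to constants, jointly in $\epsilon$, the distance, and the modulus of the data. The result holds up to the boundary, for rough anisotropic kernels, under an exterior Dini condition. We deduce that the exact rate of uniform convergence to the fractional problem is $\epsilon^{\min(\sigma,2-2\sigma)}$, and we find the asymptotic value of the boundary jump. We also treat singular jump measures, which Felmer and Topp left open.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. For a finite symmetric measure $\mu$ on $\mathbb R^N\setminus\{0\}$ with mass $m$, set
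$$Lu(x)=\int\big(u(x)-u(x+z)\big)\,\mu(dz),\qquad \psi(\xi)=\int(1-\cos\xi\cdot z)\,\mu(dz).$$
For bounded Borel $f$, let $u=Gf$ be the bounded pointwise solution of
$$Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega .$$
The model case is $\mu=K_\epsilon\,dz$ with
$$K_\epsilon(z)=\big(\epsilon^{N+2\sigma}+|z|^{N+2\sigma}\big)^{-1},\qquad 0<\sigma<1. \tag{1.1}$$

### Previous results

For (1.1), a $C^2$ domain and $f\in C(\bar\Omega)$, Felmer and Topp [FT] proved that the solutions $u_\epsilon$ have a common modulus of continuity in $\Omega$. Their boundary estimate is $|u_\epsilon|\le C(\epsilon+d)^{\beta_0}$ with a small unspecified $\beta_0$. They obtain a convergence rate only when the limit is Hölder continuous on $\bar\Omega$ with exponent greater than $2\sigma$. This fails already for $f\equiv1$.

Felmer, dos Prazeres and Topp [FPT] proved interior estimates that become Hölder estimates as $\epsilon\to0$. Kim, Schleef and Schwab [KSS] proved interior Hölder estimates at distances larger than $\epsilon$, with an unspecified exponent, for fully nonlinear parabolic equations.

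For operators of true order $2\sigma$, the optimal $C^\sigma$ boundary regularity is known; see [RS, RW, G, CS]. The widest class of operators is treated by Grube and Ros-Oton [GR]. They assume $\psi\asymp|\xi|^{2\sigma}$ and that the $\sigma$-th power of the $C^1$ modulus of the boundary is Dini. These results exclude finite measures, for which solutions jump at $\partial\Omega$ and are no smoother than $f$.

Related results include Green function asymptotics for random walks in a half-space [DW] and error bounds for a numerical scheme with Hölder data [HW].

### Hypotheses

Let $0<\sigma\le1$, $0<\epsilon\le1$ and $\Lambda\ge1$. We use two conditions on $\mu$ and one on $\Omega$.

**(A)** $\Lambda^{-1}\min(|\xi|,1/\epsilon)^{2\sigma}\le\psi(\xi)\le\Lambda\min(|\xi|,1/\epsilon)^{2\sigma}$ for all $\xi$.

**(B)** $\mu=K\,dz$ with $0\le K(z)\le\Lambda(\epsilon+|z|)^{-N-2\sigma}$.

**(D)** There is a nondecreasing $\eta:[0,\infty)\to[0,1]$, positive on $(0,\infty)$, with $\int_0^1\eta(r)\,dr/r<\infty$, such that each $x_0\in\partial\Omega$ has a unit vector $\nu$ with
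$$(x-x_0)\cdot\nu\ge-|x-x_0|\,\eta(|x-x_0|)\quad\text{for all }x\in\Omega .$$

Condition (D) holds for convex domains, for $C^{1,\mathrm{Dini}}$ domains, and under a uniform exterior ball condition.

Conditions (A) and (B) hold for $K=\epsilon^{-N-2\sigma}J(\cdot/\epsilon)$ with $J\ge0$ even in each of the following cases:

- $\sigma<1$, $J\le C(1+|z|)^{-N-2\sigma}$, and $J\ge c|z|^{-N-2\sigma}$ for large $z$ in some open cone. This includes (1.1).
- $\sigma=1$, and $J$ is bounded and compactly supported with $\int J>0$. These kernels approximate second order operators.

Indeed, the symbol of $J$ is comparable to $|\xi|^{2\sigma}$ near $0$, is positive elsewhere, and tends to $\int J$ at infinity.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0$. Every $f\in C(\bar\Omega)$ has one. The constants $c,C$, and those implicit in $\asymp$, depend only on $N,\sigma,\Lambda,\Omega$. Put
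$$\Phi_\epsilon(s)=\frac{s}{(\epsilon+s)^{1-\sigma}}\le s^\sigma .$$

### New results

**Theorem 1 (optimal modulus).** Assume (A), (B), (D), and let $u=Gf$.

(a) $|u|\le C\|f\|_\infty(\epsilon+d)^\sigma$ in $\Omega$.

(b) If $f$ has modulus $\omega$, then for all $x,y\in\Omega$, with $s=|x-y|$,
$$|u(x)-u(y)|\le C\big(\|f\|_\infty\,\Phi_\epsilon(s)+\epsilon^{2\sigma}\omega(s)\big).$$

(c) This is sharp for every admissible kernel and domain. If $\epsilon,s\le c$ and $\omega\le1$ is a modulus, there are $f$ with modulus $\omega$ and $\|f\|_\infty\le1$, and $x,y\in\Omega$ with $|x-y|=s$, such that
$$|u(x)-u(y)|\ge c\big(\Phi_\epsilon(s)+\epsilon^{2\sigma}\omega(s)\big).$$

In particular, the theorem of [FT] holds with the modulus $C(\|f\|_\infty s^\sigma+\omega(s))$. Continuity of $f$ can be dropped once one explicit term is subtracted.

**Corollary 2.** Assume also that $\|K(\cdot+h)-K\|_{L^1}\le\Lambda m|h|/\epsilon$ for all $h$, as is true for (1.1). Then for every bounded $f$, the function $v=Gf-f/m$ satisfies
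$$|v(x)-v(y)|\le C\|f\|_\infty\Phi_\epsilon(|x-y|),\qquad x,y\in\Omega.$$
Hence, for uniformly bounded data $f_\epsilon$, the solutions $u_\epsilon$ have a common modulus if and only if the functions $\epsilon^{2\sigma}f_\epsilon$ do.

Let $L_0$ be the operator with kernel $|z|^{-N-2\sigma}$, and write its symbol as $A|\xi|^{2\sigma}$.

**Theorem 3 (exact rate and boundary jump).** Assume (1.1) and (D), and put $\gamma=\min(\sigma,2-2\sigma)$. For bounded $f$ there is a unique $u_0\in C^\sigma(\mathbb R^N)$ that vanishes outside $\Omega$ and solves $L_0u_0=f$ in $\Omega$ in the sense of distributions. Moreover:

(a) $\|u_\epsilon-u_0\|_\infty\le C\epsilon^\gamma\|f\|_\infty$.

(b) If $f\equiv1$ and $\epsilon\le c$, then $\|u_\epsilon-u_0\|_\infty\ge c\,\epsilon^\gamma$.

(c) If $\Omega$ is a $C^{1,1}$ domain, $f\in C(\bar\Omega)$ and $x_0\in\partial\Omega$, then
$$\lim_{\epsilon\to0}\ \|K_\epsilon\|_{L^1}^{1/2}\lim_{\Omega\ni x\to x_0}u_\epsilon(x)=\Gamma(1+\sigma)\sqrt A\,\lim_{\Omega\ni x\to x_0}\frac{u_0(x)}{d(x)^\sigma}.$$

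Felmer and Topp ask whether their results extend to singular measures. The answer depends on whether the measure charges translates of the boundary.

**Theorem 4 (singular measures).** Assume (A) but not (B), and assume (D) with $\int_0^1\eta(r)^\sigma dr/r<\infty$.

(a) Theorem 1(a) holds. If $f$ has modulus $\omega$, then $|u(x)-u(y)|\le C(\|f\|_\infty(\epsilon+s)^\sigma+\omega(s))$ for $x,y\in\Omega$ and $s=|x-y|$.

(b) Let $\mu_\epsilon(E)=\epsilon^{-2\sigma}\mu_1(E/\epsilon)$, where $\mu_1$ satisfies (A) with $\epsilon=1$. Suppose that $\mu_\epsilon(\partial\Omega-x)=0$ for all $x\in\bar\Omega$ and $\epsilon\in(0,1]$. Then for each $f\in C(\bar\Omega)$ the solutions $u_\epsilon$ have a common modulus in $\Omega$.

(c) If $\Omega$ is Lipschitz and $\mu(\partial\Omega-x)>0$ for some $x\in\Omega$, then $G1$ is not continuous in $\Omega$.

For example, (b) applies to any strictly convex $\Omega$ when $\sigma<1$ and $\mu_1$ is the sum of the measures $(1+|t|)^{-1-2\sigma}dt$ on the coordinate axes.

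### Methods and credit

Translation and comparison, and the barrier $1_\Omega$, come from [FT]. Renewal functions are used as barriers in [BGR]. Dyadic approximation of the boundary by half-spaces goes back to Ladyzhenskaya and Ural'tseva and is used for nonlocal operators in [GR]. We measure its errors in $L^1$, where shifting a monotone profile by $\delta$ costs $O(\delta)$ even though the profile is discontinuous. Removing large jumps to estimate a semigroup is as in [SSW]. All our results concern linear, translation invariant operators.

## 2. Preliminaries

All functions are Borel and $O((1+|x|)^\sigma)$. Equations involving $L$ hold pointwise. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B_{1/2}$ and $\chi=1$ outside $B_{2/3}$.

Averaging (A) over $|\xi|\le1/r$ gives $\int\min(1,|z|^2/r^2)\,d\mu\le C\max(r,\epsilon)^{-2\sigma}$. Together with $\psi\le2m$, this yields
$$m\asymp\epsilon^{-2\sigma},\qquad\int_{|z|\ge r}|z|^\sigma d\mu\le Cr^{-\sigma},\qquad|L[\chi(\cdot/r)]|\le Cr^{-2\sigma}.\tag{2.1}$$
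Rescaling a length $r\ge\epsilon$ to $1$ preserves (A) and (B), with $\epsilon/r$ in place of $\epsilon$.

For a bounded Borel set $D$, let $\Pi_Dw=m^{-1}1_D\,\mu*(1_Dw)$. In the supremum norm, $\|\Pi_D^n\|\le(\mu/m)^{*n}(\bar B_{\operatorname{diam}D})<1$ for large $n$. Hence $G_Df=m^{-1}\sum_{n\ge0}\Pi_D^n(1_Df)$ is the unique bounded solution of the Dirichlet problem in $D$. The operator $G_D$ is positive and increases with $D$.

The *comparison principle* follows. If $Lw\le0$ in $D$ and $w\le0$ outside $D$, then $w_+\le\Pi_Dw_+$, so $w\le0$. We also use the elementary fact that, for a constant $F\ge0$,
$$Lw\le F\text{ on }U\cap\{w>0\}\quad\Longrightarrow\quad Lw_+\le F\text{ on }U.\tag{2.2}$$

**Lemma 5 (half-space profile).** Assume (A) and fix a unit vector $\nu$. There is a nondecreasing $V:\mathbb R\to[0,\infty)$, vanishing on $(-\infty,0)$, with the following properties.

(a) $V(t)\asymp(\epsilon+t)^\sigma$ for $t\ge0$. Also $V(t+\delta)-V(t)\le V(\delta)$ for $t\in\mathbb R$ and $\delta\ge0$.

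(b) $L[V(x\cdot\nu)]=0$ on $\{x\cdot\nu\ge0\}$.

(c) For each $R>0$ there is $W_R$ with $0\le W_R\le V(R)V$ and $L[W_R(x\cdot\nu)]=1$ on $\{0\le x\cdot\nu\le R\}$.

(d) If $\mu$ has a density, then $V(0)=m^{-1/2}$. In all cases, for $\lambda>0$,
$$\int_{[0,\infty)}e^{-\lambda t}dV(t)=\exp\Big(-\frac1{2\pi}\int_{\mathbb R}\frac{\log\psi(\lambda\xi\nu)}{1+\xi^2}\,d\xi\Big).\tag{2.3}$$

*Proof.* Let $\varrho$ be the image of $\mu/m$ under $z\mapsto z\cdot\nu$, and let $S_n$ be the random walk with step law $\varrho$. It is symmetric and nondegenerate. Let $\tau$ be the law of its first strictly positive value, and $\check\tau$ the reflection of $\tau$. The Wiener–Hopf factorization and the Spitzer–Baxter identity [F, XII.3 and XVIII.3] state that
$$\delta_0-\varrho=\zeta\,(\delta_0-\check\tau)*(\delta_0-\tau),\qquad\zeta=\exp\Big(-\sum_{n\ge1}\tfrac1n\mathbb P(S_n=0)\Big)>0,$$
$$1-\int e^{-\lambda t}\tau(dt)=\exp\Big(-\sum_{n\ge1}\tfrac1n\mathbb E[e^{-\lambda S_n};S_n>0]\Big).$$
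Put $\beta=\sqrt{m\zeta}$, $v=\beta^{-1}\sum_{n\ge0}\tau^{*n}$ and $V(t)=v((-\infty,t])$. Then $V(0)=1/\beta$, and $\zeta=1$ if $\mu$ has a density. Stopping the renewal process at its first visit to an interval $I$ shows that $v(I)\le V(|I|)$.

By symmetry, the Laplace transform of $v$ is
$$\tilde v(\lambda)=m^{-1/2}\exp\Big(\tfrac12\sum_{n\ge1}\tfrac1n\mathbb Ee^{-\lambda|S_n|}\Big).$$
We also have
$$\mathbb Ee^{-\lambda|S_n|}=\frac1\pi\int_{\mathbb R}\frac{(1-\psi(\lambda\xi\nu)/m)^n}{1+\xi^2}\,d\xi.$$
Summing gives (2.3). To justify the interchange, insert a factor $\theta^n$ and let $\theta\uparrow1$; (A) provides the domination.

By (A), $\log\psi(\lambda\xi\nu)=2\sigma\log\min(\lambda,1/\epsilon)+O(1+|\log|\xi||)$. Hence $\tilde v(\lambda)\asymp(\epsilon+1/\lambda)^\sigma$. It follows that $V(t)\le e\,\tilde v(1/t)\le C(\epsilon+t)^\sigma$ and $V(0)=\tilde v(\infty)\ge c\epsilon^\sigma$. For $t\ge\epsilon$, $M\ge1$ and $\lambda=M/t$,
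$$c(t/M)^\sigma\le\int_0^\infty\lambda e^{-\lambda s}V(s)\,ds\le V(t)+Ce^{-M/2}t^\sigma .$$
Taking $M$ large completes (a).

On functions of $t=x\cdot\nu$, the operator $L$ is convolution with $m(\delta_0-\varrho)$. If $g$ is bounded and supported in $[0,R]$, then $v*g$ is bounded, and the factorization gives
$$L(v*g)(t)=\beta\Big(g(t)-\int g(t+s)\,\tau(ds)\Big).$$
For $g=1_{[0,R]}$ and $0\le t\le R$, the right side is $\beta\tau((R-t,\infty))$. Letting $R\to\infty$ gives (b) by monotone convergence.

For $g(t)=V(R-t)1_{[0,R]}(t)$ and $0\le t\le R$, the right side is $\beta((\delta_0-\tau)*V)(R-t)=1$. So $W_R=v*g$ satisfies (c). ∎

Let $P_t=e^{-tL}$. We identify it with the probability measure whose Fourier transform is $e^{-t\psi}$.

**Lemma 6 (smoothing above scale $\epsilon$).** Assume (A) and (B), and let $r=t^{1/(2\sigma)}\ge\epsilon$. Then $P_t=p_t+q_t$, where $p_t$ is a smooth function, $q_t$ is a signed measure, and
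$$\|p_t\|_\infty\le Cr^{-N},\qquad\|D^jp_t\|_{L^1}\le Cr^{-j}\ \ (j=0,1,2),\qquad\|q_t\|_{TV}\le Ce^{-ct/\epsilon^{2\sigma}}.$$

*Proof.* By scaling, take $t=r=1$. Let $K'=K1_{B_1}$, with mass $m'\ge m-C$ and symbol $\psi'=m'-\widehat{K'}\ge\psi-C$. The measure $P_1$ is the convolution of a probability measure with the measure whose transform is $e^{-\psi'}$. It suffices to decompose the latter.

Fix $\phi\in C_c^\infty(B_2)$ with $\phi=1$ on $B_1$, and write
$$e^{-\psi'}=\phi(\epsilon\xi)e^{-\psi'}+(1-\phi(\epsilon\xi))e^{-m'}+(1-\phi(\epsilon\xi))(e^{-\psi'}-e^{-m'}).$$

Since $\int|z|^2K'\le C$, we have $|\partial^\alpha\psi'|\le C_\alpha(1+|\xi|)$ for $|\alpha|\ge1$. Also $\psi'\ge c|\xi|^{2\sigma}-C$ for $|\xi|\le2/\epsilon$. So the first term is bounded in the Schwartz class, uniformly in $\epsilon$. It gives $p_1$.

The second term is the transform of a measure of total variation at most $Ce^{-m'}$.

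On the support of the third term, both exponentials are at most $Ce^{-c/\epsilon^{2\sigma}}$, and their difference is at most $Ce^{-c/\epsilon^{2\sigma}}|\widehat{K'}|$. By (B), $\widehat{K'}$ and all its derivatives have $L^2$ and $L^\infty$ norms at most $C\epsilon^{-N-2\sigma}$. The third term therefore has $H^N$ norm at most $C\epsilon^{-C}e^{-c/\epsilon^{2\sigma}}$. By Cauchy–Schwarz and Plancherel, the same bound holds for the $L^1$ norm of its inverse transform. Decreasing $c$ absorbs the factor $\epsilon^{-C}$. ∎

## 3. Estimates near a boundary point

In this section we assume (A) and (B). Put $\kappa=N+2\sigma$ and
$$T_r(w)=r^\sigma\int\frac{|w(y)|}{(r+|y|)^{\kappa}}\,dy .$$

**Lemma 7.** Let $r\ge\epsilon$, $F\ge0$, $w\ge0$, and $Lw\le F$ in $B_r$. Put $E=T_r(w)+r^\sigma F$.

(a) $w\le Cr^\sigma E$ in $B_{3r/4}$.

(b) If $|\delta|\le r$ and $w=0$ on $B_r\cap\{x\cdot\nu+\delta<0\}$, then $w\le C_0E\,V(x\cdot\nu+\delta)$ in $B_{r/2}$.

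*Proof.* (a) Normalize so that $r=1$ and $E\le1$. Let $S=\sup_{B_1}(1-|x|)^\kappa w(x)$, which is finite. Fix $x\in B_1$ and $\theta\in(0,1)$. Put $\rho=(1-|x|)/4$ and $M=\sup_{B_{2\rho}(x)}w\le(2\rho)^{-\kappa}S$.

If $\epsilon>\theta^2\rho$, then (B) gives
$$w(x)\le m^{-1}(F+K*w(x))\le C\epsilon^{-\kappa}\le C_\theta\rho^{-\kappa}.$$

Suppose instead that $\epsilon\le\theta^2\rho$. Define
$$\tilde w=\big(w1_{B_{2\rho}(x)}-M\chi((\cdot-x)/\rho)\big)_+ .$$
This function vanishes outside $B_\rho(x)$ and satisfies $\tilde w(x)=w(x)$, $\tilde w\le M$ and $\|\tilde w\|_{L^1}\le C$. By (B), $L(w1_{B_{2\rho}(x)})\le C\rho^{-\kappa}$ in $B_\rho(x)$. So (2.1) and (2.2) give $L\tilde w\le C\rho^{-\kappa}+CM\rho^{-2\sigma}$ in $\mathbb R^N$.

Use $\tilde w=P_t\tilde w+\int_0^tP_sL\tilde w\,ds$ with $t=(\theta\rho)^{2\sigma}$. Lemma 6 gives
$$w(x)\le C_\theta\rho^{-\kappa}+C\big(e^{-c/\theta^{2\sigma}}+\theta^{2\sigma}\big)M.$$
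The two cases together give $S\le C_\theta+C\theta^{2\sigma}S$. Take $\theta$ small.

(b) Let $w_1=w1_{B_{3r/4}}$. By (a), $w_1\le C_1r^\sigma E$. By (B), $Lw_1\le Cr^{-\sigma}E$ in $B_{2r/3}$. Comparison in $B_{2r/3}\cap\{x\cdot\nu+\delta\ge0\}$ gives, for $C_2$ large,
$$w_1\le C_1r^\sigma E\,\chi(x/r)+C_2r^{-\sigma}E\,W_{2r}(x\cdot\nu+\delta).$$
The first term vanishes in $B_{r/2}$, and $W_{2r}\le Cr^\sigma V$. ∎

Let $\eta$ be any function with the properties listed in (D), and let $R\ge\epsilon$. Put
$$r_k=2^{-k}R,\qquad\delta_k=r_k\eta(r_k),\qquad\mathcal D(R)=\sum_{k\ge0}\eta(r_k),\qquad V_*(x)=V(x\cdot\nu).$$
The Dini condition gives $\mathcal D(R)<\infty$, and $\mathcal D(R)\to0$ as $R\to0$.

**Proposition 8.** Let $u\ge0$ and $a,F\ge0$, and let $k\ge0$ satisfy $r_k\ge\epsilon$.

(a) Suppose $Lu\le F$ on $B_R\cap\{u>0\}$, and $u=0$ on $B_R\cap\{x\cdot\nu<-|x|\eta(|x|)\}$. Then, in $B_{r_k/2}$,
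$$u\le e^{C\mathcal D(R)}\big(a+CT_R((u-aV_*)_+)+CR^\sigma F\big)\,V(x\cdot\nu+\delta_k).$$

(b) Suppose $Lu\ge0$ on $B_R\cap\{x\cdot\nu>|x|\eta(|x|)\}$. Then, in $B_{r_k/2}$,
$$u\ge\big(a-Ca\mathcal D(R)-CT_R((aV_*-u)_+)\big)\,V(x\cdot\nu-\delta_k).$$

*Proof.* Since $V$ is monotone, for $r\ge\epsilon$ and $|\delta|\le r$ we have
$$\int_{B_r}|V(x\cdot\nu+\delta)-V_*(x)|\,dx\le Cr^{N-1}|\delta|V(2r)\le C|\delta|r^{N-1+\sigma}.\tag{3.1}$$

(a) Let $V_k=V(x\cdot\nu+\delta_k)\ge V_*$ and $a_0=a$. As long as $r_k\ge\epsilon$, define
$$w_k=(u-a_kV_k)_+,\qquad a_{k+1}=a_k+C_0\big(T_{r_k}(w_k)+r_k^\sigma F\big).$$
At points of $B_{r_k}$ where $w_k>0$ we have $x\cdot\nu+\delta_k\ge0$, and so $LV_k=0$. By (2.2), Lemma 7(b) applies to $w_k$ and gives
$$u\le a_{k+1}V_k\quad\text{in }B_{r_{k+1}}.$$

The sequence $a_k$ is nondecreasing. Hence $w_k\le(u-aV_*)_+$ everywhere, and
$$w_k\le a_k(V_j-V_*)\quad\text{in }B_{r_{j+1}},\quad 0\le j<k.\tag{3.2}$$
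To estimate $T_{r_k}(w_k)$ for $k\ge1$, use the first bound outside $B_{r_1}$. Use (3.2) on $B_{r_{j+1}}\setminus B_{r_{j+2}}$ for $j\le k-2$, and on $B_{r_k}$ for $j=k-1$. By (3.1),
$$T_{r_k}(w_k)\le C2^{-k\sigma}T_R((u-aV_*)_+)+Ca_kb_k,\qquad b_k=\sum_{j<k}2^{-(k-j)\sigma}\eta(r_j).\tag{3.3}$$
This is immediate for $k=0$. Therefore
$$a_{k+1}\le(1+Cb_k)a_k+C2^{-k\sigma}\big(T_R((u-aV_*)_+)+R^\sigma F\big).$$
Since $\sum_k b_k\le C\mathcal D(R)$, the claim follows.

(b) Now let $V_k=V(x\cdot\nu-\delta_k)\le V_*$ and $a_0=a$, and define
$$w_k=(a_kV_k-u)_+,\qquad a_{k+1}=\big(a_k-C_0T_{r_k}(w_k)\big)_+.$$
At points of $B_{r_k}$ where $w_k>0$ we have $x\cdot\nu\ge\delta_k>|x|\eta(|x|)$. So $Lw_k\le0$ in $B_{r_k}$. Lemma 7(b) and $u\ge0$ give $u\ge a_{k+1}V_k$ in $B_{r_{k+1}}$.

Here $a_k$ is nonincreasing. Hence $w_k\le(aV_*-u)_+$ everywhere, and $w_k\le a(V_*-V_j)$ in $B_{r_{j+1}}$ for $j<k$. As before,
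$$T_{r_k}(w_k)\le C2^{-k\sigma}T_R((aV_*-u)_+)+Cab_k.$$
Summing over $k$ proves (b). ∎

Every bounded open set contains a ball touching its boundary. For the next lemma, choose coordinates so that $B_\rho(\rho\nu)\subset\Omega$ and $0\in\partial\Omega$.

**Lemma 9 (uniform Hopf lemma).** If $\epsilon\le|x|\le c$ and $x\cdot\nu\ge|x|/2$, then $G1(x)\ge c|x|^\sigma$.

*Proof.* Proposition 8(b) applies to $u=G1$ with $\eta(r)=\min(1,r/(2\rho))$. Let $\ell\ge\epsilon$, $\delta=\ell\eta(\ell)$ and $D=B_\ell\cap\{x\cdot\nu\ge\delta\}\subset\Omega$. The function
$$\phi=V(x\cdot\nu-\delta)1_{B_{2\ell}}-V(2\ell)\chi(x/\ell)$$
is nonpositive outside $D$. By (2.1), $L\phi\le C\ell^{-\sigma}$ in $D$. Comparison gives $u\ge aV(x\cdot\nu-\delta)$ in $B_{\ell/2}$, with $a=c\ell^\sigma$.

Let $R=\theta\ell$ with $\theta<1$. Using (3.1) inside $B_{\ell/2}$ and $u\ge0$ outside, we get
$$T_R((aV_*-u)_+)\le Ca\big(\theta^{-N-\sigma}\eta(\ell)+\theta^\sigma\big).$$
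Fix $\theta$ small and then $\ell$ small, with $\eta(\ell)\le1/16$, both independently of $\epsilon$. For $\epsilon\le R$, Proposition 8(b) gives $u\ge\frac a2V(x\cdot\nu-\delta_k)$ in $B_{r_k/2}$ whenever $r_k\ge\epsilon$. Choose $k$ with $r_k/4\le|x|<r_k/2$. Then $x\cdot\nu-\delta_k\ge r_k/16$, and Lemma 5(a) gives the claim. ∎

## 4. Proofs of Theorem 1 and Corollary 2

For (a) and (b) we normalize $\|f\|_\infty=1$.

**Step 1: boundary decay.** Comparison with a translate of $W_{\operatorname{diam}\Omega}$ gives $G1\le C$.

Let $w=Gg$ with $0\le g\le1$, and let $\epsilon\le R\le1$. We claim that
$$w(x)\le C\big(R^{-\sigma}\|w\|_\infty+R^\sigma\big)(\epsilon+d(x))^\sigma\quad\text{in }\Omega.\tag{4.1}$$
This is trivial if $\epsilon+d(x)\ge R/2$. Otherwise, put the origin at a boundary point nearest to $x$, and choose $k$ with $r_k/4\le\epsilon+d(x)<r_k/2$. Then apply Proposition 8(a) with $a=0$, noting that $T_R(w)\le CR^{-\sigma}\|w\|_\infty$.

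Since $|Gf|\le G1$, the case $R=1$ proves Theorem 1(a).

**Step 2: sources near the boundary.** Let $r\ge\epsilon$ and $w=G1_{\{d\le r\}}$. By comparison in $\Omega\cap\{d>r\}$, we have $\|w\|_\infty=\sup_{\{d\le r\}}w$. If $M\ge1$ and $R=Mr\le1$, then (4.1) gives
$$\|w\|_\infty\le CM^{-\sigma}\|w\|_\infty+CM^\sigma r^{2\sigma}.$$
Fixing $M$ large gives $\|w\|_\infty\le Cr^{2\sigma}$. For $r>1/M$ this bound follows from $G1\le C$. Summing over $r=2^j\epsilon$, $j\ge0$, we obtain
$$G\big[(\epsilon+d)^{-1-2\sigma}\big]\le C\sum_{j\ge0}(2^j\epsilon)^{-1}\le C/\epsilon .\tag{4.2}$$

**Step 3: the volume of boundary strips.** Choose $r_*>0$ with $\eta(r_*)\le1/4$. Partition $\partial\Omega$ into finitely many sets of diameter less than $r_*$, on each of which the vector $\nu$ from (D) is within $1/4$ of a fixed unit vector $\nu_*$.

For $x,y$ in the same set, (D) at both points gives $|(x-y)\cdot\nu_*|\le|x-y|/2$. So $\partial\Omega$ lies in finitely many Lipschitz graphs, and
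$$|\{d\le s\}\cap B_r(x)|\le Csr^{N-1}\qquad(0<s\le r).$$
If $d(y)\le s\le\epsilon/2$, then $\epsilon+|x-y|\ge(\epsilon+d(x))/2$. Summing (B) over dyadic annuli around $x$ therefore gives
$$K*1_{\{d\le s\}}\le Cs(\epsilon+d)^{-1-2\sigma}\qquad(s\le\epsilon/2).\tag{4.3}$$

**Step 4: translation.** Fix $h$ with $|h|=s$, and write $\Delta_hw=w(\cdot+h)-w$. Let $D=\Omega\cap(\Omega-h)$, and let $\Sigma$ be the symmetric difference of $\Omega$ and $\Omega-h$. For $x\in\Sigma$, both $d(x)$ and $d(x+h)$ are at most $s$. Hence
$$|\Delta_hu|\le C(\epsilon+s)^\sigma1_\Sigma\quad\text{outside }D.\tag{4.4}$$

Put $H=1_\Sigma+G_D(\mu*1_\Sigma)$. Then $LH=0$ in $D$ and $H=1_\Sigma$ outside $D$, so $0\le H\le1$. If $s\le\epsilon/2$, then (4.2) and (4.3) give $H\le Cs/\epsilon$ in $D$. Thus, for every $s$,
$$(\epsilon+s)^\sigma H\le C\Phi_\epsilon(s)\quad\text{in }D.\tag{4.5}$$

Extend $f$ to $\mathbb R^N$ with the same modulus and supremum norm, by McShane's extension followed by truncation. For $r\ge\epsilon$ we have $\min(1,s/r)\le2r^{-\sigma}\Phi_\epsilon(s)$. So Lemma 6 gives
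$$|\Delta_hP_tf|\le Ct^{-1/2}\Phi_\epsilon(s)+Ce^{-ct/\epsilon^{2\sigma}}\omega(s)$$
for $t\ge\epsilon^{2\sigma}$. For smaller $t$ the same bound follows from $|\Delta_hP_tf|\le\omega(s)$.

Let $Z=\int_0^1P_tf\,dt$, so that $LZ=f-P_1f$. With $X=\Phi_\epsilon(s)+\epsilon^{2\sigma}\omega(s)$, the last estimate gives
$$|\Delta_hZ|+|\Delta_hP_1f|\le CX .$$
The function $w=\Delta_h(u-Z)$ satisfies $|Lw|=|\Delta_hP_1f|\le CX$ in $D$. Outside $D$ it satisfies $|w|\le CX+C(\epsilon+s)^\sigma1_\Sigma$. By comparison and (4.5),
$$|w|\le CX(1+G_D1)+C(\epsilon+s)^\sigma H\le CX\quad\text{in }D.$$
Hence $|\Delta_hu|\le CX$ in $D$. This proves Theorem 1(b).

**Step 5: sharpness.** It suffices to attain each of the two terms separately.

Take $f\equiv1$ and the coordinates of Lemma 9. Given $M\ge2$, choose an integer $n$ with $M(\epsilon+s)\le ns\le2M(\epsilon+s)$. For $M$ fixed large and $\epsilon,s$ small, Lemma 9 and part (a) give
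$$u(ns\nu)-u(s\nu)\ge(cM^\sigma-C)(\epsilon+s)^\sigma\ge(\epsilon+s)^\sigma.$$
So one of the increments $u((j+1)s\nu)-u(js\nu)$, $1\le j<n$, is at least $\Phi_\epsilon(s)/(2M)$.

Next take a ball $B_{2s}(y)\subset\Omega$, and set
$$u(x)=\frac{\omega(s)}{2m}\Big(1-\frac{|x-y|}s\Big)_+,\qquad f=Lu.$$
Then $|f|\le1$, and $|\Delta_hf|\le\omega(s)\min(1,|h|/s)\le\omega(|h|)$ for all $h$, by concavity. For $|x-y|=s$ we have $u(y)-u(x)=\omega(s)/(2m)\ge c\epsilon^{2\sigma}\omega(s)$. This proves Theorem 1(c). ∎

**Proof of Corollary 2.** Extend $f$ by zero. Then $Lv=g$ in $\Omega$, where $g=K*f/m$, and $v=0$ outside $\Omega$. We have $|g|\le\|f\|_\infty$, and $g$ has modulus $C\|f\|_\infty\min(1,s/\epsilon)$. Apply Theorem 1(b) and use $\epsilon^{2\sigma}\min(1,s/\epsilon)\le2\Phi_\epsilon(s)$. The last assertion follows from $m\asymp\epsilon^{-2\sigma}$. ∎

## 5. Proof of Theorem 3

Let $\|f\|_\infty\le1$, and extend $f$ by zero. We now display the dependence on $\epsilon$. Write $\mathcal E_\epsilon(w)=(2\pi)^{-N}\int\psi_\epsilon|\hat w|^2$, also for $\epsilon=0$.

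By Corollary 2 and Theorem 1(a), $u_\epsilon$ converges uniformly along some sequence $\epsilon\to0$. The limit $u_0$ vanishes outside $\Omega$ and satisfies $\|u_0\|_{C^\sigma(\mathbb R^N)}\le C$. Since $L_\epsilon\phi\to L_0\phi$ uniformly for test functions $\phi$, it solves $L_0u_0=f$ in $\Omega$. Fatou's lemma applied to $\mathcal E_\epsilon(u_\epsilon)=\int fu_\epsilon$ gives
$$\mathcal E_0(u_0)\le\int fu_0 .\tag{5.1}$$
The proof of (a) below shows that $u_\epsilon$ converges to any $C^\sigma$ solution, which gives uniqueness.

**Proof of (a).** The kernel $J=|z|^{-N-2\sigma}-K_\epsilon$ is nonnegative, and
$$\int|z|^{2\sigma+\gamma}J\,dz=\epsilon^\gamma\int\frac{|y|^{\gamma-N}}{1+|y|^{N+2\sigma}}\,dy=C\epsilon^\gamma.\tag{5.2}$$
Note that $\sigma\le2\sigma+\gamma\le2$.

We first compare the problems in the whole space. Let $Q_t$ be the convolution semigroup of probability measures generated by $-L_J$, where $L_J=L_0-L_\epsilon$. Then $P^0_t=Q_t*P_t^\epsilon$. For $r=t^{1/(2\sigma)}\ge\epsilon$, Lemma 6 and (5.2) give
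$$\|P^0_t-P^\epsilon_t\|_{TV}\le t\|L_Jp_t\|_{L^1}+2\|q_t\|_{TV}\le Ct\int\min(1,|z|^2/r^2)J\,dz+Ce^{-c(r/\epsilon)^{2\sigma}}\le C(\epsilon/r)^\gamma.$$
The final bound is trivial for $r<\epsilon$. Put $Z_\epsilon=\int_0^1P_t^\epsilon f\,dt$ for $\epsilon\ge0$. Since $\gamma<2\sigma$,
$$\|Z_\epsilon-Z_0\|_\infty+\|P_1^\epsilon f-P_1^0f\|_\infty\le C\epsilon^\gamma.\tag{5.3}$$

The stable kernel satisfies $\|D^jP_t^0\|_{L^1}\le C_jt^{-j/(2\sigma)}$. Hence $\varphi=u_0-Z_0$ is bounded in $C^\sigma(\mathbb R^N)$. It solves $L_0\varphi=P_1^0f$ in $\Omega$, and the right side is smooth with bounded derivatives.

We use the standard interior regularity for the fractional Laplacian (see [RS, §2]). If $L_0w=g$ in $B_1$ with $g$ smooth, then $w$ is smooth there, and
$$|D^2w(0)|\le C\Big(\sup_y\frac{|w(y)|}{(1+|y|)^\sigma}+\|g\|_{C^2(B_1)}\Big).$$
Apply this to $w(y)=d^{-\sigma}(\varphi(x+dy)-\varphi(x))$, where $d=d(x)$. We get $|D^2\varphi|\le Cd^{\sigma-2}$ in $\Omega$. Using this bound for $|z|\le d/2$ and the $C^\sigma$ bound otherwise, we obtain
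$$|\varphi(x+z)+\varphi(x-z)-2\varphi(x)|\le C|z|^{2\sigma+\gamma}d^{-\sigma-\gamma}.$$
By (5.2), $|L_J\varphi|\le C\epsilon^\gamma d^{-\sigma-\gamma}$ in $\Omega$. We also have
$$|L_J\varphi|\le|P_1^0f|+|L_\epsilon\varphi|\le1+C\int|z|^\sigma K_\epsilon\,dz\le C\epsilon^{-\sigma}.$$
Use the first bound where $d>\epsilon$ and the second where $d\le\epsilon$. Since $\gamma\le\sigma$, we get $|L_J\varphi|\le C\epsilon^\gamma(\epsilon+d)^{-2\sigma}$ in $\Omega$.

Now let $w=u_\epsilon-Z_\epsilon-\varphi$. Outside $\Omega$, $|w|=|Z_0-Z_\epsilon|\le C\epsilon^\gamma$. In $\Omega$,
$$|L_\epsilon w|=|P_1^\epsilon f-P_1^0f+L_J\varphi|\le C\epsilon^\gamma(\epsilon+d)^{-2\sigma}.$$
Condition (D) provides uniform exterior cones, so in $\Omega$
$$L_\epsilon1_\Omega(x)=\int_{\Omega^c}K_\epsilon(y-x)\,dy\ge c(\epsilon+d(x))^{-2\sigma}.$$
Comparison with $C\epsilon^\gamma(1+1_\Omega)$ gives $|w|\le C\epsilon^\gamma$. Since $u_\epsilon-u_0=w+Z_\epsilon-Z_0$, (5.3) completes the proof.

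**Proof of (b).** Let $f\equiv1$ and use the coordinates of Lemma 9. That lemma gives $u_\epsilon\ge c\epsilon^\sigma$ on $B_\epsilon(4\epsilon\nu)$. Therefore, for $0<t<\epsilon$,
$$u_\epsilon(t\nu)\ge m_\epsilon^{-1}K_\epsilon*u_\epsilon(t\nu)\ge c\epsilon^\sigma.$$
Since $u_0(t\nu)\to0$ as $t\to0$, we obtain $\|u_\epsilon-u_0\|_\infty\ge c\epsilon^\sigma$.

Next, $0\le\mathcal E_\epsilon(u_\epsilon-u_0)=\int u_\epsilon-2\int u_0+\mathcal E_\epsilon(u_0)$. Combining this with (5.1), and using $J\ge\frac12|z|^{-N-2\sigma}$ on $B_\epsilon$, we get
$$\int_\Omega(u_\epsilon-u_0)\ge\mathcal E_0(u_0)-\mathcal E_\epsilon(u_0)\ge c\epsilon^{2-2\sigma}\int_{|\xi|\le1}|\xi|^2|\hat u_0|^2\,d\xi.$$
The last integral is positive because $\hat u_0(0)>0$. Hence also $\|u_\epsilon-u_0\|_\infty\ge c\epsilon^{2-2\sigma}$.

**Proof of (c).** By linearity, assume $f\ge0$. Take $x_0=0$ with inner normal $\nu$. Both parts of Proposition 8 apply to $u_\epsilon$, with $\eta(r)=\min(1,Cr)$.

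By (5.1), $u_0$ is the usual energy solution. Ros-Oton and Serra [RS, Theorem 1.2] proved that, for bounded data in a bounded $C^{1,1}$ domain, $u_0/d^\sigma$ extends continuously to $\bar\Omega$. Let $b$ be its value at $0$, and put $a=\Gamma(1+\sigma)\sqrt A\,b$.

Let $V^\epsilon$ be the profile of Lemma 5 for $K_\epsilon$. Then $V^\epsilon(t)=\epsilon^\sigma V^1(t/\epsilon)$. Since $\psi_1(\xi)\sim A|\xi|^{2\sigma}$ as $\xi\to0$, and $\int_{\mathbb R}\log|\xi|\,(1+\xi^2)^{-1}d\xi=0$, formula (2.3) gives
$$\int e^{-\lambda t}dV^1(t)\sim A^{-1/2}\lambda^{-\sigma}\qquad(\lambda\to0).$$
Karamata's Tauberian theorem [F, XIII.5] then gives $V^1(t)\sim t^\sigma/(\Gamma(1+\sigma)\sqrt A)$ as $t\to\infty$. Thus $aV^\epsilon(t)\to b\,t_+^\sigma$ as $\epsilon\to0$.

Also $R^{-\sigma}u_0(Ry)\to b(y\cdot\nu)_+^\sigma$ as $R\to0$. By dominated convergence,
$$\lim_{R\to0}\lim_{\epsilon\to0}T_R\big(u_\epsilon-aV^\epsilon(x\cdot\nu)\big)=\lim_{R\to0}T_R\big(u_0-b(x\cdot\nu)_+^\sigma\big)=0 .$$

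Fix $y$ and $R$. Apply both parts of Proposition 8 at $x=\epsilon y$, choosing $k$ so that $2\epsilon(1+|y|)\le r_k<4\epsilon(1+|y|)$. Then $\delta_k/\epsilon\to0$ as $\epsilon\to0$. Letting first $\epsilon\to0$ and then $R\to0$, we obtain
$$\epsilon^{-\sigma}u_\epsilon(\epsilon y)\to aV^1(y\cdot\nu)$$
whenever $V^1$ is continuous at $y\cdot\nu$. This holds for almost every $y$. By Theorem 1(a), the left side is at most $C(1+|y|)^\sigma$.

Let $j_\epsilon$ be the limit of $u_\epsilon$ at $0$ from inside $\Omega$. The equation, dominated convergence and Lemma 5(b),(d) give
$$m_1\epsilon^{-\sigma}j_\epsilon=\epsilon^\sigma f(0)+\int\epsilon^{-\sigma}u_\epsilon(\epsilon y)K_1(y)\,dy\ \longrightarrow\ a\,m_1V^1(0)=a\sqrt{m_1}.$$
Since $m_\epsilon=\epsilon^{-2\sigma}m_1$, this says that $\sqrt{m_\epsilon}\,j_\epsilon\to a$. ∎

## 6. Proof of Theorem 4

(a) Replace $T_r$ by
$$T_r^*(w)=r^\sigma\int_r^\infty t^{-1-2\sigma}\sup_{B_t}|w|\,dt.$$
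Lemma 7(a) is then trivial. The proof of Lemma 7(b) used (B) only to bound $Lw_1$. That bound now follows from $\mu(\{|z|\ge t\})\le Ct^{-2\sigma}$, which gives, for $x\in B_{2r/3}$,
$$\int_{|z|\ge r/12}w(x+z)\,\mu(dz)\le Cr^{-\sigma}T_r^*(w).$$

Repeat the proof of Proposition 8(a) for $u=G1$, with $a=0$ and $R=1$. By Lemma 5(a), the right side of (3.2) is at most $Ca_k(\epsilon+\delta_j)^\sigma$. So (3.3) holds for $T^*$ with $\eta(r_j)$ replaced by $(\epsilon/r_j+\eta(r_j))^\sigma$. The sum of these numbers over $r_j\ge\epsilon$ is bounded independently of $\epsilon$. Hence $a_k\le C$, and Theorem 1(a) follows as in Step 1 of Section 4.

In particular (4.4) holds, with the factor $\|f\|_\infty$. Since $|L\Delta_hu|\le\omega(s)$ in $D$, comparison gives
$$|\Delta_hu|\le C\omega(s)+C\|f\|_\infty(\epsilon+s)^\sigma H\quad\text{in }D.\tag{6.1}$$
As $H\le1$, this proves (a).

(b) Since $G_D1\le C$, we have $H\le C\Theta_\epsilon(s)$ in $D$, where
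$$\Theta_\epsilon(s)=\sup_{x\in\bar\Omega}\ \epsilon^{-2\sigma}\mu_1\{z:d(x+\epsilon z)\le s\}.$$
Fix $\epsilon_0>0$. The expression under the supremum is upper semicontinuous in $(\epsilon,x)$ on the compact set $[\epsilon_0,1]\times\bar\Omega$. By hypothesis it decreases to $0$ as $s\downarrow0$. By Dini's theorem, the convergence is uniform.

In (6.1), use this for $\epsilon\ge\epsilon_0$, and use $H\le1$ for $\epsilon<\epsilon_0$. We obtain
$$\limsup_{s\to0}\ \sup_{0<\epsilon\le1}\ \sup_{\substack{x,y\in\Omega\\|x-y|\le s}}|u_\epsilon(x)-u_\epsilon(y)|\le C\|f\|_\infty\epsilon_0^\sigma .$$
Now let $\epsilon_0\to0$.

(c) Suppose that $u=G1$ is continuous in $\Omega$. Then $\mu*u=mu-1$ is continuous at $x$, and $u$ is continuous off $\partial\Omega$. Since $u=0$ on $\partial\Omega$, dominated convergence gives
$$\int_{\partial\Omega-x}u(x+z+h)\,\mu(dz)\to0\qquad(h\to0).$$
However, $u\ge1/m$ in $\Omega$. Since $\Omega$ is Lipschitz, $|\Omega\cap B_s(y)|\ge c|B_s|$ for all $y\in\partial\Omega$ and small $s$. So the average of this integral over $h\in B_s$ is at least $c\,\mu(\partial\Omega-x)/m>0$, a contradiction. ∎
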